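\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst,amssymb,amsmath,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newcommand{\D}{\mathcal D}
\newcommand{\Qm}{Q_{max}}
\newcommand{\Qc}{Q_{cl}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\id}[1]{\langle #1\rangle}

\title{Quotients and local orders in Jordan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nondegenerate Jordan pair, over an arbitrary ring of scalars, has a maximal pair of quotients. The Lesieur-Croisot elements of the pair are exactly those that lie in the socle of this pair of quotients, and they form a local order in that socle. As a consequence we characterize the local orders in nondegenerate Jordan pairs with dcc on principal inner ideals. The results also hold for Jordan triple systems. They extend theorems on Jordan algebras due to Montaner and to Montaner and Paniello.
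\end{abstract}

\section*{Introduction}

Goldie's theorem was brought into Jordan theory by Zelmanov \cite{Z}, and was established for quadratic Jordan algebras by Fern\'andez L\'opez, Garc\'{\i}a Rus and Montaner \cite{FGM}. The latter paper also characterized the classical orders in nondegenerate algebras of finite capacity, now called Lesieur-Croisot (LC) algebras. A local version of the theory, in the spirit of Fountain and Gould \cite{FoGo}, was begun in \cite{FG1,FG2}. For a nondegenerate Jordan algebra $J$, Montaner and Toc\'on \cite{MT} showed that the elements whose local algebra is LC form an ideal $LC(J)$, and Montaner \cite{Mo3} constructed a maximal algebra of quotients $\Qm(J)$. The main theorem of Montaner and Paniello \cite[Theorems 3.5 and 5.4]{MP1} connects the two: $LC(J)=J\cap\Soc(\Qm(J))$, and this ideal is a local order in $\Soc(\Qm(J))$.

Local algebras and socles are defined for all Jordan pairs, but less is known in that setting. Goldie theorems for associative pairs were proved in \cite{FGGS}, and orders in linear Jordan pairs were introduced by Fern\'andez L\'opez, Garc\'{\i}a Rus and Jaa \cite{FGJ}. Maximal pairs of Martindale-like quotients, whose denominators are ideals, exist when $\frac16$ is a scalar \cite{GG,SS}. The closest result to ours is the theorem of Montaner and Paniello \cite{MP2} that the LC-elements of a nondegenerate Jordan pair form an ideal. Two related unpublished texts, which we have not seen, are cited in \cite{MP2} and \cite{MP3}: one on Goldie theory for Jordan pairs, and one on quotients of strongly nonsingular prime pairs. As far as we know, neither a maximal pair of quotients with inner ideals of denominators, nor a pair in which the LC-elements form an order, has been constructed in general.

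We construct both. Let $V$ be a nondegenerate Jordan pair over any ring of scalars. We prove that:
\begin{enumerate}
\item[(A)] $V$ has a maximal pair of quotients $\Qm(V)$ (Theorem \ref{max}).
\item[(B)] $LC(V)=V\cap\Soc(\Qm(V))$, and this is a local order in $\Soc(\Qm(V))$ (Theorem \ref{main}).
\item[(C)] $V$ is a local order in a nondegenerate pair with dcc on principal inner ideals if and only if $V=LC(V)$, and that pair is then unique (Theorem \ref{goldie}).
\end{enumerate}
For $V=(J,J)$, statement (B) gives back the theorem of \cite{MP1}. It also implies the theorem of \cite{MP2}.

Two tools of the algebra case are missing for pairs. The notion of density in \cite{Mo3} uses the circle product. The local orders of \cite{MP1} are studied through Litoff's theorem, which fails for pairs: in the pair of rows and columns of length $n$ over a field, every nonzero principal inner ideal is a line. We use instead a notion of density which is stable under all structural maps. We then obtain $\Qm(V)$ by showing that any two pairs of quotients embed in a third. Anquela and McCrimmon \cite{AMc} took an approach of this kind to Martindale quotients of algebras. Our reduction to strongly prime pairs is a countable substitute for the orthogonal completeness method of Beidar and Mikhalev \cite{BMM}, which is applied to Jordan algebras in \cite{Mo4,Go}. For strongly prime pairs we rely on the known structure theory, and our use of associative envelopes follows \cite{Mo3} and \cite[Section 2]{MP1}.

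After the preliminaries, Section 1 introduces density and pairs of quotients. Section 2 defines local orders and proves that the pair in which a given pair is a local order is unique. Sections 3 and 4 prove (A) and (B), first for strongly prime pairs and then for nondegenerate ones. Section 5 contains (C) and the consequences for triple systems and algebras.

\setcounter{section}{-1}
\section{Preliminaries}

\begin{para}
All systems are defined over a unital commutative ring $\Phi$. Our reference for Jordan pairs $V=(V^+,V^-)$ is \cite{Lo1}. We write $\{x,y,z\}=Q_{x,z}y=D_{x,y}z$, and $[x]=Q_xV^{-\sigma}$ for $x\in V^\sigma$. We use the following identities from \cite[\S2]{Lo1}:
\begin{gather}
Q_{Q_xy}=Q_xQ_yQ_x,\qquad D_{Q_xy,y}=D_{x,Q_yx},\label{e1}\\
D_{q,Q_uv}=D_{\{q,u,v\},u}-D_{v,Q_uq},\qquad D_{Q_uv,q}=D_{u,\{q,u,v\}}-D_{Q_uq,v},\label{e2}\\
Q_{x,z}Q_y=D_{x,y}D_{z,y}-D_{x,Q_yz},\qquad D_{Q_xy,z}=D_{x,y}D_{x,z}-Q_xQ_{y,z},\label{e3}\\
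Q_yD_{v,u}=Q_{y,\{u,v,y\}}-D_{u,v}Q_y,\label{e4}\\
Q_qQ_uQ_v+Q_vQ_uQ_q=Q_{\{q,u,v\}}+Q_{Q_qu,Q_vu}-Q_{q,v}Q_uQ_{q,v}.\label{e5}
\end{gather}
By \eqref{e4}, $(D_{u,v},-D_{v,u})$ is a derivation. For an algebra $J$, Jordan or associative, $\widehat J$ is its unital hull.
\end{para}

\begin{para}
Let $V$ be nondegenerate and let $I$ be an ideal. Then $I$ is nondegenerate, and it is strongly prime if $V$ is. Its annihilator $I^\perp$ consists of the $a\in V^\sigma$ with $Q_aI^{-\sigma}=0$, and is the largest ideal meeting $I$ trivially \cite{Mc}. The pair $V/I^\perp$ is nondegenerate. The ideal generated by $x$ is denoted $\id x$.

For $b\in V^{-\sigma}$, the \emph{local algebra} $V_b$ is the module $V^\sigma/\ker Q_b$ with $U_{\bar x}\bar y=\overline{Q_xQ_by}$ and $\bar x^2=\overline{Q_xb}$ \cite{DM1}. It is nondegenerate, and $(V_b)_{\bar c}\cong V_{Q_bc}$.
\end{para}

\begin{para}\label{socle}
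We need the following facts on the socle of a nondegenerate pair $W$ \cite{Lo2,Lo3,Lo4}. It is a direct sum of simple ideals, and its elements are von Neumann regular. It equals $W$ if and only if $W$ has dcc on principal inner ideals. For $q\in\Soc(W)^\sigma$, the inner ideal $[q]$ is a sum of minimal inner ideals, and it is the Peirce space $W_2^\sigma(e_1+\dots+e_n)$ for some orthogonal division idempotents $e_i$. The pair $W$ has \emph{finite capacity} if $W=\Soc(W)$ and $W_0(e)=0$ for some idempotent $e$. Finally, $x\in\Soc(W)$ if and only if $W_x$ has finite capacity \cite[Lemma 0.7(b)]{Mo1}.
\end{para}

\begin{para}\label{alg}
Let $J\subseteq J'$ be Jordan algebras. The \emph{denominators} of $q\in J'$ are the $x\in J$ for which $U_xq$, $U_qx$, $U_qU_x\widehat J$ and $V_{x,q}\widehat J$ lie in $J$. They form an inner ideal, and they also satisfy $V_{q,x}\widehat J\subseteq J$ \cite{Mo2,FGM}. For an inner ideal $K$ put $(K:a)=\{x\in K\mid U_ax,\ a\circ x\in K\}$. Then $K$ is \emph{dense} if $U_c(K:a_1:\dots:a_n)\ne0$ for all $a_i$ and all $c\neq0$. The algebra $J'$ is an \emph{algebra of quotients} of $J$ if the denominators of each nonzero $q$ form a dense inner ideal on which $U_q$ is not zero. By \cite{Mo3}, every nondegenerate $J$ has a maximal algebra of quotients $\Qm(J)$, which is unital. Moreover, for $J\subseteq J'\subseteq J''$, the algebra $J''$ is an algebra of quotients of $J$ if and only if each step of the chain is one.

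The algebra $J$ is a \emph{classical order} in $J'$ if its injective elements are invertible in $J'$ and each $q\in J'$ has an injective denominator. It is \emph{LC} if it is a classical order in a nondegenerate algebra $\Qc(J)$ of finite capacity. Equivalently, $J$ is nondegenerate and its essential inner ideals are those containing an injective element \cite[Theorem 10.2]{FGM}. This description shows that direct summands of LC algebras are LC.

An overalgebra of finite capacity is an algebra of quotients of $J$ if and only if $J$ is a classical order in it \cite[Lemma 2.3]{MP1}. It has no proper algebra of quotients, since its essential inner ideals contain invertible elements. Hence, if $J'$ is an algebra of quotients of $J$, then $J$ is LC if and only if $J'$ is, and in that case $J\subseteq J'\subseteq\Qc(J)=\Qm(J)$.

For a nondegenerate pair $V$, we denote by $LC(V)$ the pair of sets of elements $x$ for which $V_x$ is LC.
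\end{para}

\section{Pairs of quotients}

In this section $V$ is a nondegenerate Jordan pair.

\begin{para}\label{struct}
A subset $X\subseteq V^\sigma$ is \emph{faithful} if $Q_cX\neq0$ for all $0\ne c\in V^{-\sigma}$. Let $U$ be another nondegenerate pair. A linear map $f:U^\tau\to V^\sigma$ is \emph{structural} if it has an adjoint $f^*:V^{-\sigma}\to U^{-\tau}$ with $Q_{fx}=fQ_xf^*$ and $Q_{f^*y}=f^*Q_yf$. Examples are the maps $Q_a$, the Bergman operators $1-D_{a,b}+Q_aQ_b$, the projections $V^\sigma\to V_b$, and compositions of these. Structural images of inner ideals are inner ideals.

By nondegeneracy, $f=0$ if and only if $f^*=0$. If $f$ kills a faithful set, then so does every $Q_{f^*y}$. Hence \emph{a nonzero structural map does not vanish on a faithful set.}
\end{para}

\begin{lemma}\label{square}
Let $K\subseteq V^{-\sigma}$ be a faithful submodule and let $c\in V^\sigma$. If $Q_cQ_yc=0$ for all $y\in K$, then $c=0$.
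\end{lemma}
\begin{proof}
We compute in $V_c$, omitting bars. For $y,u\in K$ we have $y^2=y\circ u=0$. Thus $U_y^2=0$, $U_yV_y=U_{y,y^2}=0$ and $\{y,y,u\}=y^2\circ u=0$. Also $y^3=0$, by nondegeneracy. Put $w=U_yu$. Multiplying the identity
\[U_{y\circ u}+U_{w,u}=U_yU_u+U_uU_y+V_yU_uV_y\]
on the left by $U_y$, and using \eqref{e3}, we get $U_w=U_yU_{w,u}=V_{y,w}V_{y,u}-V_{U_yw,u}$. Here $U_yw=0$, and $V_{y,w}=0$ by \eqref{e2}. So $w=0$. In $V$ this says that $Q_{Q_cy}K=0$ for all $y\in K$. Hence $Q_cK=0$ and $c=0$.
\end{proof}

\begin{para}
For $N\subseteq V^\sigma$ put $N^\circ=\{y\in V^\sigma\mid [y]\subseteq N\}$. If $N^\circ$ is faithful then so is $N$, because $Q_cy\ne0$ implies $Q_cQ_yQ_c\neq0$. We call a subset $N$ containing $0$ \emph{dense} if $(Q_a^{-1}N)^\circ$ is faithful for every $a\in V^\sigma$. A statement holds \emph{for small $y$} if it holds for all $y$ in some dense set.
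\end{para}

\begin{lemma}\label{dense}
Let $N,M\subseteq V^\sigma$.
\begin{enumerate}
\item[(i)] If $N$ is dense, then $N$ is faithful, and $f^{-1}N$ is dense for every structural map $f:U^\tau\to V^\sigma$.
\item[(ii)] If $N$ and $M$ are dense, so is $N\cap M$.
\item[(iii)] If $M$ is dense and $Q_u^{-1}N$ is dense for all $u\in M$, then $N$ and $N^\circ$ are dense.
\item[(iv)] An inner ideal $K\subseteq V^\sigma$ is dense if and only if $Q_a^{-1}K$ is faithful for all $a\in V^\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:U^\tau\to V^\sigma$ be structural, let $z_0\in U^\tau$ and $c\in U^{-\tau}$ satisfy $Q_cz_0\neq0$, and put $u=fz_0$. We claim that for every faithful $X\subseteq V^{-\sigma}$ there are $z\in U^\tau$ and $w\in X\cup\{0\}$ with
\begin{equation}\label{key}
Q_cz\neq0\quad\text{and}\quad f[z]\subseteq Q_u[w].
\end{equation}
Consider $g=Q_cQ_{z_0}f^*$. If $g\neq0$, choose $w\in X$ with $gw\ne0$ and put $z=Q_{z_0}f^*w$. Then $fQ_z=Q_uQ_wfQ_{z_0}$. If $g=0$, then $fQ_{z_0}Q_c=g^*=0$. Since $Q_cQ_{z_0}Q_c\neq0$, we can choose $z\in Q_{z_0}Q_cU^\tau$ with $Q_cz\ne0$, and then $fQ_z=0$. This proves the claim.

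(i) Taking $X=(Q_u^{-1}N)^\circ$ in \eqref{key} shows that $(f^{-1}N)^\circ$ is faithful. Apply this to the identity map and to the maps $fQ_a$.

(ii) By (i) it suffices to show that $(N\cap M)^\circ$ is faithful. Given $c\ne0$, choose $y\in N^\circ$ with $Q_cy\neq0$, and then $w\in(Q_y^{-1}M)^\circ$ with $Q_cQ_yw\ne0$. Then $[Q_yw]\subseteq Q_y[w]\subseteq N\cap M$.

(iii) Use \eqref{key} with $f=Q_a$, $z_0\in f^{-1}M$ and $X=(Q_u^{-1}N)^\circ$. The inner ideal $Q_u[w]$ lies in $N$, hence also in $N^\circ$.

(iv) Necessity follows from (i). For sufficiency use \eqref{key} with $f=Q_a$, $z_0\in f^{-1}K$ and $X=V^{-\sigma}$.
\end{proof}

In particular, if $M$ is dense, then so are $M^\circ$ and $\{Q_uv\mid u\in M,\ v\in V^{-\sigma}\}$. By (iv), essential ideals are dense, and an inner ideal of a finite direct product is dense if it meets every factor in a dense set.

\begin{para}\label{den}
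Let $P$ be any Jordan pair containing $V$. For $q\in P^\sigma$ put
\[\D(q)=\D_V(q)=\{y\in V^{-\sigma}\mid Q_yq\in V,\ D_{q,y}V^\sigma\subseteq V^\sigma,\ D_{y,q}V^{-\sigma}\subseteq V^{-\sigma}\}.\]
This is a submodule. By \eqref{e1} and \eqref{e2}, for $u\in V^{-\sigma}$ and $v\in V^\sigma$,
\begin{equation}\label{crit}
Q_uq\in V\ \text{ and }\ \{q,u,v\}\in V\quad\Longrightarrow\quad Q_uv\in\D(q).
\end{equation}
So $\D(q)$ is an inner ideal. We call $q$ \emph{fractional} (over $V$) if $\D(q)$ is dense.

A linear map $\phi:P^\tau\to P^\sigma$ is \emph{continuous} if $V^\tau\cap\phi^{-1}N$ is dense for every dense submodule $N\subseteq V^\sigma$. Sums and compositions of continuous maps are continuous. The multiplications by elements of $V$ are continuous, being signed sums of structural maps. By \ref{dense}(iii), $\phi$ is continuous if $\phi Q_u$ is continuous for small $u$.
\end{para}

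\begin{proposition}\label{closure}
The fractional elements form a subpair $F$ of $P$. For $q\in F^\sigma$ and $p\in F^{-\sigma}$, the maps $Q_q$ and $D_{q,p}$ are continuous.
\end{proposition}
\begin{proof}
Clearly each $F^\sigma$ is a submodule containing $V^\sigma$. Below, $N$ is a dense submodule.

(a) \emph{A derivation $\delta$ of $P$ which maps small elements of both signs into $V$ is continuous.} For small $u$ we have $[u]\subseteq N$ and $\delta u\in V$. For such $u$ and small $v$, we get $\delta Q_uv=Q_{u,\delta u}v+Q_u\delta v\in N$.

(b) \emph{$D_{q,p}$ is continuous.} Let $u\in\D(p)$. Then $D_{p,u}$ is continuous by (a). So for small $v$, both $v$ and $\{p,u,v\}$ lie in $\D(q)$, and \eqref{e2} gives
\[\{Q_uv,p,q\}=\{u,\{p,u,v\},q\}-\{Q_up,v,q\}\in V.\]
Hence $D_{q,p}$ maps small elements into $V$. By symmetry so does $D_{p,q}$, and (a) applies.

(c) \emph{$Q_{q,q'}$ is continuous for $q,q'\in F^\sigma$.} By \eqref{e3} and (b), $Q_{q,q'}Q_u$ is continuous for $u\in\D(q')$.

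(d) \emph{$Q_q$ is continuous.} Let $u=Q_{u_0}v_0$ with $u_0\in\D(q)$ and $v_0\in V^\sigma$, and put $r=Q_qu$. Then $Q_ur=Q_{u_0}Q_{v_0}Q_{Q_{u_0}q}v_0\in V$, and $D_{r,u}=D_{q,Q_uq}$ is continuous. By \eqref{e3}, $Q_{z,r}Q_u$ is continuous for all $z\in V^\sigma$. For $v\in V^\sigma$, identity \eqref{e5} gives
\[Q_qQ_{Q_uv}=Q_{\{q,u,v\}}Q_u+Q_{r,Q_vu}Q_u-Q_{q,v}Q_uQ_{q,v}Q_u-Q_vQ_{Q_uq},\]
which is therefore continuous. These elements $Q_uv$ form a dense set.

(e) \emph{$Q_yp\in N$ for small $y$.} This holds for every $y=Q_uv$ with $u\in\D(p)\cap N^\circ$.

(f) \emph{The element $w=Q_qp$ is fractional.} Fix $u\in V^{-\sigma}$. By \eqref{e5},
\[Q_vQ_uw=Q_{\{q,u,v\}}p+D_{Q_qu,p}Q_vu-Q_qQ_uQ_vp-\{q,Q_uD_{q,p}v,v\}.\]
For small $v$, each term lies in $V$. For the first and the last, this is because $\{q,u,v\}\in\D(p)$ and $Q_uD_{q,p}v\in\D(q)$. For the other two we use (e), noting that $D_{Q_qu,p}$ is continuous by \eqref{e3}. Thus $Q_{Q_uv}w\in V$, and so $Q_yw\in V$ for small $y$. For such $y$, the map $D_{w,y}$ is continuous by \eqref{e3}. Hence $Q_yv\in\D(w)$ for small $v$, by \eqref{crit}. Now \ref{dense}(iii) shows that $\D(w)$ is dense.
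\end{proof}

\begin{para}
A pair $W\supseteq V$ is a \emph{pair of quotients} of $V$ if all its elements are fractional and $Q_qV^{-\sigma}\cap V^\sigma\neq0$ for every nonzero $q\in W^\sigma$. It is \emph{maximal} if every pair of quotients of $V$ maps into it by a homomorphism \emph{over $V$}, that is, one fixing $V$.

For example, $V$ is a pair of quotients of each of its essential ideals. Also, a finite product of pairs of quotients is a pair of quotients of the product.
\end{para}

\begin{lemma}\label{torsion}
\begin{enumerate}
\item[(i)] If all elements of $P\supseteq V$ are fractional, then $P$ has an ideal $T$ such that $T\cap V=0$ and $P/T$ is a pair of quotients of $V$.
\item[(ii)] A pair of quotients $W$ is nondegenerate, its nonzero ideals meet $V$ nontrivially, and the dense subsets of $V$ are faithful in $W$.
\item[(iii)] Between two pairs of quotients there is at most one homomorphism over $V$, and it is injective.
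\end{enumerate}
\end{lemma}
\begin{proof}
Embed $V$ diagonally in $P\times P$. By \ref{closure}, the fractional elements of $P\times P$ form a subpair, which contains the diagonal of $P$. Hence $T=\{t\mid (t,0)\text{ is fractional}\}$ is an ideal of $P$. The inner ideal $\D((t,0))$ consists of the $y$ such that $Q_yt=0$ and $D_{t,y},D_{y,t}$ vanish on $V$. So $T\cap V=0$ by \ref{square}.

We show that $q\in T$ whenever $Q_qN=0$ for a dense set $N$. For $y\in\D(q)$, the operator $Q_{Q_yq}$ kills the dense set $Q_y^{-1}N$, so $Q_yq=0$. Let $u\in\D(q)$ and $v\in V^\sigma$. By \eqref{e4}, $Q_y\{v,u,q\}=0$ whenever $y$ and $\{u,v,y\}$ lie in $\D(q)$. Thus $\{v,u,q\}=0$ by \ref{square}. By \eqref{e2}, all the elements $Q_uv$ lie in $\D((q,0))$, so $q\in T$.

If $q\notin T$, then $Q_q$ is not zero on the dense set $V\cap Q_q^{-1}V$. This proves (i). The first two assertions of (ii) are clear. They give $T=0$ for $P=W$, which is the third. For (iii), kernels are zero by (ii). If $\phi,\psi$ are homomorphisms over $V$, then $Q_y(\phi q-\psi q)=0$ for $y\in\D(q)$, and $\phi q=\psi q$ by (ii) and \ref{square}.
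\end{proof}

\begin{lemma}\label{trans}
Let $V\subseteq W\subseteq W'$. Then $W'$ is a pair of quotients of $V$ if and only if $W$ is a pair of quotients of $V$ and $W'$ is a pair of quotients of $W$.
\end{lemma}
\begin{proof}
Let $q\in W'$ and $K=\D_W(q)$. Suppose that $W'$ is a pair of quotients of $V$. Then so is $W$. By \eqref{crit}, $K$ contains $Q_uv$ for all $u\in\D_V(q)$ and $v\in V$, so $K\cap V$ is dense in $V$. For $a\in W$, the set $V\cap Q_a^{-1}K$ is then dense in $V$, hence faithful in $W$. So $K$ is dense in $W$, and $W'$ is a pair of quotients of $W$.

For the converse we first check that $K\cap V$ is dense in $V$. Given $a,c\in V$ with $c\ne0$, choose $z\in W$ with $Q_cz\ne0$ and $Q_aQ_zW\subseteq K$. The structural map $Q_cQ_z$ does not vanish on $V\cap Q_z^{-1}V$, so \ref{dense}(iv) applies.

Now let $u\in K\cap V$, $v\in\D_V(Q_uq)$ and $y=Q_uv$. These $y$ form a dense set, and $Q_yq\in V$. By \eqref{e2}, $D_{q,y}$ is a difference of multiplications by elements of $W$, so it is continuous over $V$. By \eqref{crit}, $Q_yv'\in\D_V(q)$ for small $v'$. Thus $q$ is fractional over $V$. Finally, the ideal $T$ of $W'$ given by \ref{torsion}(i) meets $V$ trivially, hence also $W$. So $T=0$.
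\end{proof}

\begin{lemma}\label{ideals}
Let $W$ be a pair of quotients of $V$.
\begin{enumerate}
\item[(i)] Every ideal $S$ of $W$ is a pair of quotients of $S\cap V$.
\item[(ii)] If $I$ is an ideal of $V$ and $I_W$ is the ideal it generates in $W$, then $V\cap(I_W)^\perp=I^\perp$.
\end{enumerate}
In particular, $V$ is strongly prime if and only if $W$ is.
\end{lemma}
\begin{proof}
Let $L$ be an ideal of $V$ and let $N$ be dense in $V$. For $0\neq c\in L$, choose $z\in L$ with $Q_cz\ne0$. Then $Q_cQ_z$ does not vanish on $Q_z^{-1}N$, so $N\cap L$ is faithful in $L$. Consequently, dense inner ideals of $V$ meet $L$ in dense inner ideals of $L$.

(i) Put $L=S\cap V$. For $q\in S$ we have $L\cap\D_V(q)\subseteq\D_L(q)$, so $q$ is fractional over $L$. If $q\neq0$, take $0\ne x=Q_qv\in L$ with $v\in V$. For small $y$ we have $Q_qy\in L$, so $Q_xy\in Q_qL\cap L$. Some such $Q_xy$ is nonzero.

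(ii) Put $I'=I^\perp$. By \ref{trans}, $W$ is a pair of quotients of $E=I\oplus I'$. In $W\times W$ consider the subpair
\[E'=\{(x_1+x',x_2+x')\mid x_1,x_2\in I,\ x'\in I'\}\cong I\times I\times I'.\]
Let $q\in W$, and let $y=Q_uv$ with $u\in\D_E(q)\cap I$ and $v\in I$. Then $Q_yq\in I$. By \eqref{e2}, $D_{q,y}$ and $D_{y,q}$ preserve $I$ and kill $I'$. So $(y,0)$ and $(0,y)$ lie in $\D_{E'}((q,q))$. Likewise $(y',y')$ lies in it for small $y'\in I'$. Hence $(q,q)$ is fractional over $E'$.

By \ref{closure}, the $q$ such that $(q,0)$ is fractional over $E'$ form an ideal of $W$, and this ideal contains $I$. If it contains $x'\in I'$, then $Q_{y'}x'\in I\cap I'=0$ for all $y'$ in a dense inner ideal of $I'$, so $x'=0$. Thus $I_W\cap I'=0$, whence $I_W\cap E=I$. Symmetrically $I'_W\cap E=I'$. Therefore $I_W\cap I'_W=0$ and $I'\subseteq(I_W)^\perp$. The other inclusion is clear.
\end{proof}

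\begin{para}\label{compare}
For inner ideals of a nondegenerate Jordan algebra $J$, density in the sense of \ref{alg} agrees with density in the pair $(J,J)$. One implication is \ref{dense}(iv). The other follows from \ref{dense}(i) and (ii), since $(K:a)=K\cap U_a^{-1}K\cap U_{1-a}^{-1}K$. So an algebra of quotients $J'$ of $J$ gives a pair of quotients $(J',J')$ of $(J,J)$.
\end{para}

\begin{lemma}\label{local}
If $W$ is a pair of quotients of $V$ and $b\in V^{-\sigma}$, then $W_b$ is an algebra of quotients of $V_b$. Consequently
\[V\cap LC(W)=LC(V),\qquad V\cap\Soc(W)\subseteq LC(V),\qquad\Soc(V)\subseteq\Soc(W).\]
\end{lemma}
\begin{proof}
Let $q\in W^\sigma$. By \ref{closure}, there is a dense set $N$ of elements $x\in\D(Q_bq)$ for which $Q_qQ_bx$, $Q_qQ_b[x]$ and $\{x,b,q\}$ lie in $V$. For these $x$, the class $\bar x$ is a denominator of $\bar q$. If $\bar a,\bar c\in V_b$ and $\bar c\ne0$, there is $z$ with $Q_aQ_bz\in N$ and $Q_{Q_bc}z\neq0$. So the denominators of $\bar q$ are dense, by \ref{dense}(iv) and \ref{compare}. If $\bar q\ne0$, then $Q_{Q_bq}N\neq0$, that is, $U_{\bar q}\bar N\ne0$. The consequences follow from \ref{socle} and \ref{alg}.
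\end{proof}

\section{Local orders in Jordan pairs}

\begin{para}\label{lo}
The following definition is modelled on \cite[Theorem 4.15]{MP1}; compare also \cite{FGJ}. Let $S$ be a nondegenerate pair with dcc on principal inner ideals. A subpair $V$ is a \emph{local order} in $S$ if:
\begin{enumerate}
\item[(LO1)] for each $q\in S^\sigma$ there is $x\in V^\sigma$ with $q\in Q_xS^{-\sigma}$;
\item[(LO2)] for each $x\in V^\sigma$, the image of $V^{-\sigma}$ in $S_x$ is a classical order in $S_x$.
\end{enumerate}
If $Q_xV^{-\sigma}=0$, then (LO2) forces $S_x=0$, so $x=0$. Thus $V$ is nondegenerate, the image in (LO2) is $V_x$, and $V=LC(V)$.
\end{para}

\begin{proposition}\label{order}
If $W$ is a pair of quotients of $V$, then $V\cap\Soc(W)$ is a local order in $\Soc(W)$.
\end{proposition}
\begin{proof}
Put $S=\Soc(W)$ and $L=V\cap S$. By \ref{ideals}(i), $S$ is a pair of quotients of $L$, so (LO2) follows from \ref{local} and \ref{alg}. For (LO1) we argue as in \cite[Lemma 4.14]{MP1}. Write $[q]=S_2^\sigma(e)$ with $e=e_1+\dots+e_n$ as in \ref{socle}, and choose nonzero $x_i\in L\cap S_2^\sigma(e_i)$. Then $x=\sum x_i$ is invertible in $S_2(e)$, so $q\in Q_xS^{-\sigma}$.
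\end{proof}

\begin{lemma}\label{extend}
Let $J,H$ be LC algebras, and let $g_1,g_2:\Qc(J)\to\Qc(H)$ be structural maps. Suppose that they restrict to the same map $g:J\to H$, and that their adjoints restrict to the same map $g^*:H\to J$. Then $g_1=g_2$.
\end{lemma}
\begin{proof}
We use \ref{compare} throughout. Let $M$ be a minimal inner ideal contained in the image of $g_1$, and let $0\ne g_1u\in M$. For small $y\in H$ we have $U_ug^*y\in J$, so $U_{g_1u}y=g_1U_ug^*y\in g(J)$. Some such element is nonzero. Thus $M$ meets the image of $g_2$, and is therefore contained in it. By \ref{socle} and symmetry, $g_1$ and $g_2$ have the same image.

Now let $u$ be arbitrary, and write $d=g_1u-g_2u=g_1u'$. For $y\in\D(g_1u)\cap\D(g_2u)$ we have
\[g_1^*U_yd=g_1^*U_yg_1u-g_2^*U_yg_2u=U_{g^*y}u-U_{g^*y}u=0.\]
Hence $U_dU_yd=g_1U_{u'}g_1^*U_yd=0$, and $d=0$ by \ref{square}.
\end{proof}

\begin{proposition}\label{unique}
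If $V$ is a local order in both $S_1$ and $S_2$, then $S_1\cong S_2$ over $V$.
\end{proposition}
\begin{proof}
For all $x\in V$, identify $(S_1)_x$ and $(S_2)_x$ with $\Qc(V_x)$. Let
\[\pi_i:S_i^\sigma\to\prod_{b\in V^{-\sigma}}\Qc(V_b)\]
be the product of the projections. If $\pi_iq=0$, then $Q_pq=0$ for all $p\in S_i^{-\sigma}$ by (LO1), so $q=0$ by \ref{square}. Thus $\pi_i$ is injective.

For $x\in V^\sigma$ define $\iota_{i,x}:\Qc(V_x)\to S_i^\sigma$ by $\bar p\mapsto Q_xp$. The $b$-component of $\pi_i\iota_{i,x}$ is structural, and its adjoint is the $x$-component of $\pi_i\iota_{i,b}$. On $V_x$ and $V_b$ these maps do not depend on $i$. So $\pi_1\iota_{1,x}=\pi_2\iota_{2,x}$ by \ref{extend}.

By (LO1), the images of the $\iota_{i,x}$ cover $S_i^\sigma$. Hence $\pi_1$ and $\pi_2$ have the same image, and $\pi_2^{-1}\pi_1$ is a linear bijection fixing $V$. It preserves products, because $Q_{\iota_{i,x}u}\,p=\iota_{i,x}(U_u\bar p)$, where $\bar p$ is the $x$-component of $\pi_ip$.
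\end{proof}

\section{Strongly prime Jordan pairs}

\begin{para}\label{structure}
For a pair $V$, let $\mathcal U(V)$ be the associative algebra generated by the module $V^+\oplus V^-$, with relations $Q_xy=xyx$ and $V^\sigma V^\sigma=0$. It is graded in degrees $-1,0,1$, and has an involution $*$ fixing $V$. The pair $V$ is special exactly when it embeds in $\mathcal U(V)$.

We use the structure theory in the following form. \emph{A strongly prime Jordan pair $V$ satisfies at least one of these conditions:}
\begin{enumerate}
\item[(a)] \emph{Its extended central closure $CV$ is simple of finite capacity.} Here $C$ is a field, and each $\lambda\in C$ maps some nonzero ideal of $V$ into $V$.
\item[(b)] \emph{It is special of hermitian type.} Then $V$ has a nonzero ideal $I$, its hermitian part, such that $x_1\cdots x_n+x_n\cdots x_1\in I$ in $\mathcal U(V)$ for all odd $n$ and all $x_i\in I$.
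\end{enumerate}
If no nonzero local algebra of $V$ is PI, then (b) holds; see \cite{D,DM2} and \cite[Section 1]{MP2}. Otherwise $CV$ has nonzero socle \cite[Theorem 5.1]{Mo2}. The description of such pairs in \cite{FT} then gives (a) if the socle has finite capacity, and (b) if it does not.

In case (a), $CV$ is a pair of quotients of $V$. Indeed, an ideal mapped into $V$ by $\lambda$ lies in $\D(\lambda x)$ for all $x\in V$. So all elements of $CV$ are fractional, and the ideal $T$ of \ref{torsion}(i) is zero by simplicity.
\end{para}

\begin{para}\label{setup}
From here to \ref{regular}, we assume that $V$ is strongly prime and \emph{has no pair of quotients of finite capacity}. By \ref{trans}, every pair of quotients of $V$ then satisfies \ref{structure}(b).

Fix the ideal $I$ of $V$ given by (b), and let $\widetilde A$ be the subalgebra of $\mathcal U(V)$ generated by $I$. Choose a graded $*$-ideal $N$ of $\widetilde A$ which is maximal with $N\cap I=0$, and put $A=\widetilde A/N$. Every nonzero graded $*$-ideal of $A$ meets $I$ nontrivially.

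In both $\widetilde A$ and $A$, we have $a+a^*\in I$ for $a$ of degree $\pm1$. Expanding $m$ into monomials, we get $mIm^*\subseteq I$ for every homogeneous $m$ in the unital hull. The maps $k\mapsto mkm^*$ are structural. For $m\in A_0$, the map
\[k\longmapsto km+m^*k=(1+m^*)k(1+m)-k-m^*km\]
is therefore continuous. Unless stated otherwise, density now refers to $I$. By a \emph{dense subspace} we mean a sum $K=K^++K^-$ of dense submodules $K^\pm\subseteq I^\pm$.
\end{para}

\begin{lemma}\label{assoc}
\begin{enumerate}
\item[(i)] Let $0\ne b\in I^{-\sigma}$ and $t\in\widehat AI^{-\sigma}$. If $tkb=0$ for small $k\in I^\sigma$, then $t=0$.
\item[(ii)] Let $K$ be a dense subspace. Then $K$ has zero left and right annihilators in $A$, and $\widehat AK$ is a dense left ideal of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The elements $r\in A$ with $rkb=0$ for small $k$ form a graded left ideal $R$. We may assume that $t$ is homogeneous. For $s\in A_\sigma$ and small $k$, we have $t(kbs+s^*bk)b=0$ and $tkb=0$. Hence $ts^*b\in R$. As $t\widehat Ab=tA_\sigma b$, the ideal $B=\widehat At\widehat A$ satisfies $Bb\subseteq R$.

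Suppose that $t\neq0$. Then $I\cap(B+B^*)$ is a nonzero ideal of the strongly prime pair $I$. So it contains some $d=j+j'^*$, with $j,j'\in B$, for which $c=bdb\ne0$. On a dense submodule of elements $k$ we have $jbkb=j'bkb=0$. There $Q_bQ_kc=0$, and hence $Q_cQ_kc=0$. This contradicts \ref{square}.

(ii) Suppose that $tK=0$, and write $t=t_++t_-$ with $t_\pm\in\widehat AI^\pm$. Then $t_\pm K^\mp=0$, so $t=0$ by (i). The involution gives the other side.

For density, given $a\in A$ and $0\ne t\in A$, we need $r$ with $ra\in\widehat AK$ and $rt\neq0$. It suffices to find a homogeneous $r$ when $a$ is homogeneous, since the components of $a$ can then be treated in turn. If $a$ has odd degree, choose $v\in I^+\cup I^-$ with $vt\ne0$ and replace $a,t$ by $va,vt$. So let $a\in A_0$. For small $k$ of either sign, both $k$ and $ka+a^*k$ lie in $K$, so $ka\in\widehat AK$. One such $k$ has $kt\ne0$.
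\end{proof}

\begin{para}
Let $\Omega$ be the maximal left algebra of quotients of $A$ \cite{U}. Every homomorphism of left modules from a dense left ideal into $A$ is right multiplication by an element of $\Omega$. No nonzero element of $\Omega$ is killed on the left by a dense left ideal.

Let $F$ be the pair of elements of $(\Omega,\Omega)$ that are fractional over $I$. Let $M=F/T$ be the pair of quotients of $I$ given by \ref{torsion}(i).
\end{para}

\begin{proposition}\label{hermax}
$M$ is a maximal pair of quotients of $V$.
\end{proposition}
\begin{proof}
Let $W$ be a pair of quotients of $V$, hence of $I$. It is special. The subalgebra $A'$ of $\mathcal U(W)$ generated by $I$ is $\widetilde A/N'$, for a graded $*$-ideal $N'$ with $N'\cap I=0$.

We claim that $N'\subseteq N$. Otherwise there is $0\ne x=n+n'\in I^\sigma$ with $n\in N$ and $n'\in N'$ homogeneous. For $v\in I^{-\sigma}$ we have $n'vn'^*\in N'\cap I=0$. Hence $xvx=xvx^*\in N\cap I=0$, contrary to nondegeneracy. So there is an epimorphism $\pi:A'\to A$ fixing $I$.

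Let $q\in W^\sigma$. For $u\in\D_I(q)$ and $v\in I^\sigma$, we have in $\mathcal U(W)$
\[(Q_uv)q=u\{q,u,v\}-(Q_uq)v,\]
and $I^\sigma q=0$. By \ref{closure} and \ref{dense}(iii), for each dense subspace $K$ there is therefore a dense subspace $K'$ with
\begin{equation}\label{absorb}
K'q\subseteq IK.
\end{equation}
In particular, $yq$ and $qy=(yq)^*$ lie in $A'$ for all $y$ in a dense subspace.

Put $L=\{a\in A'\mid aq\in A'\}$. By \ref{assoc}(ii), $\pi L$ is a dense left ideal. If $a\in L$ and $\pi a=0$, then $\pi(aq)y=\pi(a)\pi(qy)=0$ for small $y$, so $\pi(aq)=0$. Thus there is a unique $\hat q\in\Omega$ with $\pi(a)\hat q=\pi(aq)$ for all $a\in L$. The map $q\mapsto\hat q$ is linear and fixes $I$.

Let $p\in W^{-\sigma}$. Three applications of \eqref{absorb} give a dense subspace of elements $y$ for which $yq$, $yqp$ and $yqpq$ lie in $A'$. For these, $y\hat q\hat p\hat q=\pi(yqpq)=y\,\widehat{Q_qp}$. Hence $q\mapsto\hat q$ is a homomorphism of pairs. Its image lies in $F$, so it induces a homomorphism $W\to M$ over $I$.

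The case $W=V$ embeds $V$ in $M$, and $M$ is a pair of quotients of $V$ by \ref{trans}. By \ref{torsion}(iii), each map $W\to M$ fixes $V$.
\end{proof}

\begin{proposition}\label{regular}
$LC(V)\subseteq\Soc(M)$.
\end{proposition}
\begin{proof}
We first show that \emph{every nonzero $b\in LC(I)^{-\sigma}$ is von Neumann regular in $M$.} Choose $d\in I^\sigma$ with $\bar d$ injective in $I_b$, and put $s=dbd$. Then $\bar s=\bar d^2$ is invertible in $\Qc(I_b)$, and $U_{\bar s^{-1}}$ is continuous. So $\bar k\in U_{\bar s}I_b$ for small $k$. That is,
\begin{equation}\label{ore}
bkb\in bsb\,I\,bsb\quad\text{for small }k\in I^\sigma.
\end{equation}
Consider the left ideal $L=\{r\in A\mid rb\in Absb\}$ and the inner ideal $K=L\cap I^\sigma$. We check with \ref{dense}(iv) that $K$ is dense. Let $a,c\in I^\sigma$ with $c\neq0$. The elements $m\,bkb\,m^*$, for $k\in I^\sigma$ and homogeneous $m\in\widehat A$, span a nonzero ideal of $I$. By primeness, there is $m\in\widehat A_0$ such that the structural map $k\mapsto Q_c(m\,bkb\,m^*)$ is nonzero. Put $n=m^*a$. By \eqref{ore} and \ref{setup}, for small $k$,
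\[bkbnb=b(kbn+n^*bk)b-bn^*\,bkb\in Absb.\]
For such $k$, the element $z=m\,bkb\,m^*$ satisfies $(Q_az)b=am\,bkbnb\in Absb$. One of these $z$ has $Q_cz\ne0$. So $K$ is dense. Since $L$ also contains $I^{-\sigma}$, it is a dense left ideal by \ref{assoc}(ii).

For $r\in L$ write $rb=r'bsb$. The element $r'b$ depends only on $r$. Indeed, if $r'bsb=0$, then $r'bkb=0$ for small $k$ by \eqref{ore}, and $r'b=0$ by \ref{assoc}(i). So there is $q\in\Omega$ with $rq=r'b$ for all $r\in L$. For $r,t\in L$ we have $tqr^*=t'bsb\,r'^*=tbr'^*$, whence $qr^*=br'^*$.

For $y\in K$ we may take $y'\in A_\sigma$. Then $yq=y'b$, $qy=(y'b)^*$ and $yqy=y'\,bsb\,y'^*\in I^\sigma$. Also $\{y,q,x\}$ and $\{q,y,v\}$, for $x\in I^\sigma$ and $v\in I^{-\sigma}$, have the form $a+a^*$ with $a\in A_\sigma$ and $a\in A_{-\sigma}$ respectively. Hence $K\subseteq\D_I(q)$, and $q\in F^{-\sigma}$.

Finally, for $r\in L$ we have $(rbd)b=(r'bd)\,bsb$. So $rbdq=r'bdb$, and $rbdqdb=r'bsb=rb$. Thus $b=Q_bQ_dq$, and $b$ is regular in $M$.

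Now let $b\in LC(V)^{-\sigma}$ be arbitrary, and put $J=V_b$. By \ref{local} and \ref{alg}, $J\subseteq M_b\subseteq\Qc(J)$. Let $w\in\Qc(J)$. The image of $I^\sigma$ is an essential ideal of $J$, so it meets the denominators of $w$ in a dense inner ideal. That inner ideal is essential, and hence contains an injective element $\bar c$ with $c\in I^\sigma$.

Put $b'=Q_bc\in I$. The algebra $V_{b'}\cong J_{\bar c}$ is LC, by \ref{local} applied to $(J,J)\subseteq(\Qc(J),\Qc(J))$. So $b'\in I\cap LC(V)=LC(I)$, and $b'=Q_{b'}p$ for some $p\in M$. This means that $\bar c=U_{\bar c}\bar p$, so $\bar c^{-1}=\bar p\in M_b$. Therefore $w=U_{\bar p}U_{\bar c}w\in M_b$. We conclude that $M_b=\Qc(J)$ has finite capacity, that is, $b\in\Soc(M)$.
\end{proof}

\begin{theorem}\label{prime}
Every strongly prime Jordan pair $V$ has a maximal pair of quotients $\Qm(V)$, and $LC(V)\subseteq\Soc(\Qm(V))$.
\end{theorem}
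\begin{proof}
By \ref{hermax} and \ref{regular}, we may assume that $V$ has a pair of quotients $S$ of finite capacity. Then $V$ is a local order in $S=\Soc(S)$, and it suffices to show that $S$ is maximal.

Let $W$ be a pair of quotients of $V$. It is strongly prime, and it has a pair of quotients $W'$ with $LC(W)\subseteq\Soc(W')$. This is trivial if $W$ has a pair of quotients of finite capacity, and it follows from \ref{regular} otherwise. Since $V=LC(V)\subseteq LC(W)$, the pair $V$ is a local order in $S'=\Soc(W')$, by \ref{trans} and \ref{order}. So $S'\cong S$ over $V$, by \ref{unique}.

Take an idempotent $e\in S'$ with $S'_0(e)=0$. The Peirce spaces $W'_2(e)$ and $W'_1(e)$ lie in the ideal $S'$. If $q\in W'_0(e)$, then $Q_qV\subseteq S'\cap W'_0(e)=0$, so $q=0$. Thus $W\subseteq W'=S'\cong S$.
\end{proof}

\section{Nondegenerate Jordan pairs}

A pair of quotients of $V$ need not induce a pair of quotients of each strongly prime image of $V$. In the countable case, however, we can construct enough images for which it does.

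\begin{lemma}\label{generic}
Let $W_1,W_2$ be countable pairs of quotients of $V$, and let $0\ne v\in V$. There are ideals $P_i$ of $W_i$ with the same intersection $P=P_i\cap V$, such that $v\notin P$, the pair $V/P$ is strongly prime, and each $W_i/P_i$ is a pair of quotients of $V/P$.
\end{lemma}
\begin{proof}
Write $\id x_i$ for the ideal of $W_i$ generated by $x$. We shall choose $v_0=v$ and nonzero elements $v_{n+1}\in\id{v_n}$, and set $P_i=\bigcup_n\id{v_n}_i^\perp$. By \ref{ideals}(ii), both $P_i$ meet $V$ in $P=\bigcup_n\id{v_n}^\perp$. No $v_n$ lies in $P$, since otherwise $v_m\in\id{v_m}\cap\id{v_m}^\perp$ for large $m$.

Enumerate the triples $(i,c,N)$ in which $c\in W_i^\sigma$ and $N=V\cap Q_a^{-1}\D(q)$, with $a\in V^\sigma$, $q\in W_i^{-\sigma}$ and $\sigma=\pm$. At step $n$ consider the $n$th triple. If $c\in\id{v_n}_i^\perp$, put $v_{n+1}=v_n$. Otherwise choose $z_0\in\id{v_n}_i$ with $Q_cz_0\ne0$. For small $y\in V$ we have $z=Q_{z_0}y\in N$ and $x=Q_cz\in V$, and we can choose $y$ so that $x\ne0$. As $x\in\id{v_n}_i$, we have $x\notin\id{v_n}^\perp$. So we can take $v_{n+1}$ to be a nonzero element of $\id x\cap\id{v_n}$.

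Thus, for each triple with $c\notin P_i$, there is $z\in N$ such that $Q_cz\in V$ and $\id{Q_cz}$ contains some $v_n$. In particular $Q_cz\notin P$. It follows that $V/P$ is nondegenerate. Each of its nonzero ideals contains $v_n+P$ for large $n$, so it is prime. By \ref{dense}(iv), the image of each $\D(q)$ is dense in $V/P$. The same property of $z$ then shows that $W_i/P_i$ is a pair of quotients of $V/P$.
\end{proof}

\begin{theorem}\label{max}
Every nondegenerate Jordan pair $V$ has a maximal pair of quotients $\Qm(V)$. It is unique up to a unique isomorphism over $V$.
\end{theorem}
\begin{proof}
Let $W_1,W_2$ be pairs of quotients, and let $W_1*_VW_2$ be their pushout over $V$ in the variety of Jordan pairs. We claim that $V$ embeds in it.

Suppose that some $v\neq0$ maps to zero. This is a consequence of finitely many relations, involving finitely many scalars and elements. Include these in a countable subring $\Phi'$ and countable $\Phi'$-subpairs $W_i'$ having the same intersection $V'$ with $V$. By repeatedly adjoining elements, we may arrange that $V'$ contains:
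\begin{itemize}
\item for each nonzero $c\in W_i'$, an element $z$ with $0\ne Q_cz\in V$;
\item for all $q\in W'_i$ and $a,c\in V'$ of suitable signs with $c\ne0$, an element $z$ with $Q_az\in\D_V(q)$ and $Q_cz\ne0$.
\end{itemize}
Then the $W_i'$ are pairs of quotients of $V'$, and $v$ is zero in $W_1'*_{V'}W_2'$. But \ref{generic} and \ref{prime} give homomorphisms $W_i'\to\Qm(V'/P)$ which agree on $V'$ and do not kill $v$. This contradiction proves the claim.

The images of $W_1$ and $W_2$ consist of fractional elements and generate the pushout. So all its elements are fractional, by \ref{closure}. By \ref{torsion}(i), $W_1$ and $W_2$ map over $V$ into a common pair of quotients.

An element $q$ of a pair of quotients is determined by the map $y\mapsto Q_yq$ from $\D(q)$ to $V$, by \ref{square}. Hence the pairs of quotients of $V$, taken up to isomorphism over $V$, form a set. By the preceding paragraph and \ref{torsion}(iii), they form a directed system of embeddings. Its direct limit is a maximal pair of quotients. Uniqueness follows from \ref{torsion}(iii).
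\end{proof}

\begin{theorem}\label{main}
Let $V$ be a nondegenerate Jordan pair. Then
\[LC(V)=V\cap\Soc(\Qm(V)).\]
In particular $LC(V)$ is an ideal of $V$. It is a local order in $\Soc(\Qm(V))$.
\end{theorem}
\begin{proof}
By \ref{local} and \ref{order}, we need only show that each nonzero $b\in LC(V)$ lies in the socle.

Let $I_1,\dots,I_m$ be nonzero ideals of $V$ contained in $\id b$, with pairwise zero intersections. We have $Q_bI_j\neq0$, since otherwise $I_j\subseteq\id b\subseteq I_j^\perp$. So their images in $J=V_b$ are nonzero ideals, again with pairwise zero intersections. By \ref{ideals}(ii), the same holds for the ideals they generate in $(\Qc(J),\Qc(J))$. That pair is a finite direct sum of simple pairs, so $m$ is bounded. Choose the family with $m$ as large as possible.

By maximality, any two nonzero ideals of $V$ inside $I_j$ meet nontrivially. So $V_j=V/I_j^\perp$ is strongly prime for $j\geq1$. Also by maximality, $I_0=(I_1+\dots+I_m)^\perp$ meets $\id b$ trivially. So $b$ maps to zero in $V_0=V/I_0^\perp$.

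The pair $V$ embeds in $V'=V_0\times\dots\times V_m$, and $I_0\oplus\dots\oplus I_m$ becomes an essential ideal of $V'$. By \ref{trans}, $V'$ is a pair of quotients of $V$. Hence $b=(0,b_1,\dots,b_m)$ lies in $LC(V')$, and $b_j\in LC(V_j)$ by \ref{alg}. By \ref{prime}, $b$ lies in the socle of
\[W=V_0\times\Qm(V_1)\times\dots\times\Qm(V_m).\]
Now $W$ is a pair of quotients of $V$, so it embeds in $\Qm(V)$. By \ref{trans} and \ref{local}, $b\in\Soc(W)\subseteq\Soc(\Qm(V))$.
\end{proof}

\section{Local Goldie theorems}

\begin{theorem}\label{goldie}
The following conditions on a Jordan pair $V$ are equivalent:
\begin{enumerate}
\item[(i)] $V$ is a local order in a nondegenerate Jordan pair $S$ with dcc on principal inner ideals.
\item[(ii)] $V$ is nondegenerate and all its local algebras are LC.
\end{enumerate}
In this case $S$ is a pair of quotients of $V$, and there is a unique isomorphism $S\cong\Soc(\Qm(V))$ over $V$. Moreover, $S$ is simple if and only if $V$ is strongly prime.
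\end{theorem}
\begin{proof}
We saw in \ref{lo} that (i) implies (ii), and the converse follows from \ref{main}. The isomorphism exists by \ref{unique}. So $S$ is a pair of quotients of $V$, and the isomorphism is unique by \ref{torsion}(iii). The last assertion follows from \ref{ideals}, as $S$ is a direct sum of simple ideals.
\end{proof}

A nondegenerate Jordan algebra is \emph{Goldie} if it has acc on annihilators and no infinite direct sums of inner ideals. This holds if and only if it is a classical order in a nondegenerate artinian algebra \cite[Theorem 9.3]{FGM}. We call a pair \emph{locally artinian} if all its local algebras are artinian. A nondegenerate locally artinian pair equals its socle, by \ref{socle}.

\begin{corollary}\label{locart}
A Jordan pair $V$ is a local order in a nondegenerate locally artinian pair if and only if $V$ is nondegenerate and all its local algebras are Goldie.
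\end{corollary}
\begin{proof}
Necessity follows from \ref{lo}. Conversely, $V$ is a local order in a pair $S$ by \ref{goldie}, and $S_x=\Qc(V_x)$ is artinian for all $x\in V$. The inner ideals of $S_q$ correspond to the inner ideals of $S$ contained in $Q_qS$ \cite{DM1}. By (LO1), $Q_qS\subseteq Q_xS$ for some $x\in V$. So every $S_q$ is artinian.
\end{proof}

\begin{para}
For a Jordan triple system $T$, define systems of quotients and local orders by means of the pair $(T,T)$. Let $T$ be nondegenerate. By the uniqueness in \ref{max}, the exchange involution of $(T,T)$ extends uniquely to $\Qm((T,T))$. This pair therefore has the form $(T',T')$ for a triple system $T'\supseteq T$. By \ref{torsion}(iii), all the homomorphisms over $(T,T)$ considered above commute with the exchange involutions.

Thus $T'$ is a maximal triple system of quotients of $T$. Theorem \ref{main}, the equivalence and the uniqueness in \ref{goldie}, and Corollary \ref{locart} all hold for triple systems.
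\end{para}

\begin{para}
Finally, let $J$ be a nondegenerate Jordan algebra, and put $J'=\Qm(J)$ and $W=\Qm((J,J))$. By \ref{compare} and \ref{trans}, $W$ is a pair of quotients of $(J',J')$. By \ref{local}, its local algebra at the unit $1$ of $J'$ is an algebra of quotients of $J'$, and so equals $J'$. If $Q_1q=0$, then $Q_1Q_qQ_1=0$. Hence $Q_qy=0$ for small $y\in J'$, and $q=0$. It follows that
\[\Qm((J,J))=(\Qm(J),\Qm(J)).\]
Theorem \ref{main} therefore specializes to the equality $LC(J)=J\cap\Soc(\Qm(J))$ of \cite{MP1}.
\end{para}

\end{document}
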